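\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\iu}{\mathrm i}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks
\begin{document}

\title[The sharp signed-data threshold for gCLM]
{The sharp threshold for signed-data global regularity in the
generalized Constantin--Lax--Majda equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the generalized Constantin--Lax--Majda equation on the line
with transport parameter $a$, for smooth compactly supported odd data
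that are nonpositive on the positive half-line. We prove that all these
solutions are global when $a\ge3/2$. The threshold is optimal, since
Hou, Qin, and Song found blowup in the same class for every $a<3/2$
close to $3/2$. Global regularity was previously known for $a\ge2$
under a compressive condition at the interior zeros of the datum. We
remove that condition for every $a\ge1$. The main tool is a monotone
functional built from the harmonic extension of the strain, which is
constant on the explicit self-similar solution at $a=3/2$.
\end{abstract}
\maketitle

\section{Introduction and main results}

This paper concerns the generalized Constantin--Lax--Majda (gCLM)
equation on the real line,
\begin{equation}\label{eq:model}
 \omega_t+au\omega_x=u_x\omega,\qquad
 u_x(x,t)=\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{\omega(s,t)}{x-s}\dd s,
 \qquad u(0,t)=0.
\end{equation}
Okamoto, Sakajo, and Wunsch \cite{OSW} proposed this family in order to
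weigh transport against stretching in a one-dimensional model of the
Euler equations. It contains the equations of Constantin, Lax, and
Majda \cite{CLM} at $a=0$ and of De Gregorio \cite{DG} at $a=1$.

Weak transport does not prevent singularities. Blowup from smooth data
was proved for $a<0$ in \cite{CC}, for small $|a|$ in \cite{EJ}, and
for $a=1$ in \cite{CHH}. Self-similar profiles exist for all $a\le1$
\cite{HQWW}, and Huang and Li \cite{HL} recently obtained
asymptotically self-similar blowup from $C_c^\infty$ data throughout
that range.

Global regularity has been proved mainly under sign conditions. At
$a=1$, Lei, Liu, and Ren \cite{LLR} treated vorticity of one sign, and
Chen \cite{Chen} proved a one-point blowup criterion and a global
existence theorem for a class of odd periodic data. Odd periodic data
with conditions at the origin and at the interior zeros are treated for
$a\ge1/2$ in \cite{HQS2}. On the line, the computations of \cite{LSS}
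suggest global existence once $a$ is large enough. We work in the
following class.

\begin{definition}[Signed data]
Let $\mathbb S$ be the set of odd functions
$\omega_0\in C_c^\infty(\R)$ with $\omega_0\le0$ on $(0,\infty)$.
\end{definition}

The closest earlier work is that of Hou, Qin, and Song \cite{HQS}.
They found the exact solution $\omega=-\bar v(e^{-t/4}x)$ at $a=3/2$,
where
\begin{equation}\label{eq:profile}
 \bar v(x)=x\sqrt{(1-x^2)_+}\,.
\end{equation}
By perturbing it, they produced data in $\mathbb S$ that blow up, for
every $a<3/2$ sufficiently close to $3/2$
\cite[Theorem~1.1 and Section~4.3]{HQS}. In the other direction, they
proved global regularity for $a\ge2$, and for $a\ge1$ when
$\omega_{0x}(0)=0$, provided that $\omega_0\in\mathbb S$ has
$u_x(z,0)\le0$ at each interior zero $z>0$
\cite[Theorem~1.3]{HQS}. Our main result closes the gap between $3/2$
and $2$ and drops the hypothesis on the zeros.

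\begin{theorem}[Signed-data global regularity]\label{thm:global}
Let $\omega_0\in\mathbb S$. If $a\ge3/2$, the solution of
\eqref{eq:model} exists and is smooth for all $t\ge0$. If
$\omega_{0x}(0)=0$, the same is true for every $a\ge1$.
\end{theorem}

Together with the blowup theorem just quoted, this shows that $3/2$ is
the smallest number $a_0$ such that all data in $\mathbb S$ give global
solutions for all $a\ge a_0$. We do not prove that blowup occurs for
every $a\in(1,3/2)$, and we do not treat data outside $\mathbb S$.

The proof combines two statements about the origin strain
$h(t)=u_x(0,t)$, which is nonnegative for data in $\mathbb S$. We write
$T$ for the maximal time of smooth existence.

\begin{theorem}[Origin strain]\label{thm:strain}
There is an absolute constant $c_0>0$ such that, for $a\ge3/2$ and
$\omega_0\in\mathbb S$,
\[
 h(t)\le C(\omega_0)\exp\Big(-c_0\big(a-\tfrac32\big)\int_0^th(s)\dd s\Big)
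 \qquad(0\le t<T).
\]
\end{theorem}

\begin{theorem}[One-point criterion]\label{thm:criterion}
Let $a\ge1$ and $\omega_0\in\mathbb S$. If $T<\infty$, then
$\int_0^Th(t)\dd t=\infty$.
\end{theorem}

Any estimate that reaches $a=3/2$ must lose nothing on the profile
\eqref{eq:profile}. To obtain one, we evaluate the harmonic extension
of $u_x$ on the imaginary axis and parametrize that axis by a mass
fraction. In this variable the growth rate of the mass is linear, and
the only nonlocal transport term is a nonnegative quadratic form, which
lies above its tangent plane at $\bar v$. A solution of the adjoint
linearized equation then cancels all first-order terms, and the
remainder has a sign.

Several ingredients come from earlier work. The profile
\eqref{eq:profile}, the convexity of the inverse Jacobian, and the
moment argument for zero initial slope are taken from \cite{HQS}, as is
the idea of using Mellin symbols. The nonnegative force behind that
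convexity goes back to \cite{BKP,PW}, and Lemma~\ref{lem:square} is a
localized relative of it. Theorem~\ref{thm:criterion} is an analogue of
Chen's criterion \cite{Chen}; under the condition on the zeros it is
\cite[Lemma~5.5]{HQS}.

Section~\ref{sec:axis} studies the strain on the imaginary axis.
Section~\ref{sec:functional} constructs the monotone functional and
proves Theorem~\ref{thm:strain}. Section~\ref{sec:global} rules out
singularities at interior zeros and proves
Theorems~\ref{thm:criterion} and~\ref{thm:global}.
Appendix~\ref{app} verifies three elementary inequalities used there.

\section{The strain on the imaginary axis}\label{sec:axis}

This section derives two evolution identities and two lower bounds for
the transport term in them. We use the local theory of
\cite[Lemma~5.1]{HQS}: for $a>0$ and odd $\omega_0\in C_c^\infty(\R)$
there is a unique maximal smooth solution, its support is bounded on
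compact subintervals of $[0,T)$, and $T<\infty$ forces
$\sup_{t<T}\|\omega(t)\|_\infty=\infty$. Oddness and the sign condition
are preserved. From now on $\omega_0\in\mathbb S$ is nonzero and
$v=-\omega$, so that $v_t+auv_x=u_xv$ and $v\ge0$ on $(0,\infty)$.

Let $\mathbb V$ be the space of real, odd, compactly supported,
H\"older continuous functions that are smooth near the origin. To
$v\in\mathbb V$ we associate
\begin{equation}\label{eq:u}
 u(x)=\frac1\pi\int_0^\infty v(s)\log\Big|\frac{x+s}{x-s}\Big|\dd s,
 \qquad
 \Omega(w)=\frac1\pi\int_\R\frac{v(s)}{s-w}\dd s\quad(\Im w>0).
\end{equation}
The function $\Omega$ is holomorphic, with boundary values
$u_x+\iu v$. For $L\ge0$ put
\begin{gather*}
 S(L)=\Omega(\iu L)=\frac2\pi\int_0^\infty\frac{xv(x)}{x^2+L^2}\dd x,
 \qquad h=S(0),\qquad Q=\int_0^\infty v\dd x,\\
 M(L)=\int_0^LS(s)\dd s=Q-\frac2\pi\int_0^\infty v\arctan\frac xL\dd x,\\
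 E(L)=M(L)-LS(L),\qquad Y(L)=hL-M(L).
\end{gather*}
These are linear in $v$. For $L>0$ we also define the quadratic form
\begin{equation}\label{eq:R}
 \cR_L[v]=\frac2\pi\int_0^\infty\frac{L^2\,uv}{x^2(x^2+L^2)}\dd x
          -\frac12\big(h^2-S(L)^2\big).
\end{equation}
If $v$ is replaced by $v(\beta x)$, then $S(L)$, $E(L)/L$, and $\cR_L$
are replaced by their values at $\beta L$, and $Q$ by $Q/\beta$.

Suppose that $\Psi$ is holomorphic in the upper half-plane, H\"older
continuous up to the boundary, real on the imaginary axis, and
$O(1/|w|)$ at infinity. Cauchy's formula then reads
\begin{equation}\label{eq:cauchy}
 \Psi(\iu L)=\frac2\pi\int_0^\infty\frac{x\Im\Psi(x)}{x^2+L^2}\dd x
 \qquad(L\ge0).
\end{equation}

\begin{lemma}[Evolution identities]\label{lem:evolution}
Along the solution, $Q'=\frac{a+1}2\int_0^\infty S^2\dd L$ and
\begin{align}
 Y_t&=\frac{a+1}2\int_0^L(h^2-S^2)\dd s
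      -\frac{aL}2\big(h^2-S(L)^2\big)-aL\cR_L\label{eq:Y1}\\
 &=(a+1)hY-ahLY_L-\frac{a+1}2\int_0^LY_s^2\dd s
      +\frac{aL}2Y_L^2-aL\cR_L.\label{eq:Y2}
\end{align}
\end{lemma}

\begin{proof}
Integration by parts gives
\[
 \frac{\mathrm d}{\mathrm dt}\int_0^\infty\psi v\dd x
 =(a+1)\int_0^\infty\psi u_xv\dd x+a\int_0^\infty\psi'uv\dd x
\]
for the two test functions
\[
 1=\frac2\pi\int_0^\infty\frac{x\dd s}{x^2+s^2},\qquad
 \psi_L(x)=\frac2\pi\int_0^L\Big(\frac1x-\frac x{x^2+s^2}\Big)\dd s,
\]
which represent $Q$ and $Y$. There is no boundary term, because
$uv=O(x^2)$. Formula \eqref{eq:cauchy} for $\Psi=\Omega^2$ gives
$\frac2\pi\int_0^\infty xu_xv/(x^2+s^2)\dd x=\frac12S(s)^2$, and
$\psi_L'=-\frac2\pi L^3/(x^2(x^2+L^2))$. This proves the formula for
$Q'$ and \eqref{eq:Y1}. Substituting $S=h-Y_L$ gives \eqref{eq:Y2}.
\end{proof}

The next lemma needs no sign condition. This matters, since we shall
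apply it to $v-\bar v$.

\begin{lemma}[Square representation]\label{lem:square}
For every $v\in\mathbb V$ and $L>0$ we have $\cR_L[v]\ge(E(L)/L)^2$.
\end{lemma}

\begin{proof}
By scaling we may take $L=1$. Let $\Theta(w)=w^{-1}\int_0^w\Omega$.
On the real line, $\Re\Theta=u/x$ and $v=\Im\Theta+x\Im\Theta'$. Hence
\begin{equation}\label{eq:split}
 \frac2\pi\int_0^\infty\frac{uv\dd x}{x^2(1+x^2)}
 =\frac1\pi\int_0^\infty\frac{\Im\Theta^2}{x(1+x^2)}\dd x
 +\frac1\pi\int_\R\frac{\Re\Theta\,\Im\Theta'}{1+x^2}\dd x.
\end{equation}
In the variable $\zeta=(w-\iu)/(w+\iu)$, the function $\Theta$ is $C^1$
on the closed unit disk. Write $\Theta=\sum_{n\ge0}s_n\zeta^n$. Since
$\Theta(\iu L)=M(L)/L$, the coefficients are real, and
\[
 s_0=S(1)+E(1),\qquad s_1=-2E(1).
\]
By \eqref{eq:cauchy}, the first term on the right of \eqref{eq:split}
is $\frac12(h^2-s_0^2)$. On the boundary $\zeta=e^{\iu\theta}$ we have
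$(1+x^2)^{-1}=\frac12(1-\cos\theta)$. The second term is therefore
\begin{align*}
 &\frac1{2\pi}\int_0^{2\pi}(1-\cos\theta)
  \Big(\sum_ns_n\cos n\theta\Big)\Big(\sum_nns_n\cos n\theta\Big)\dd\theta\\
 &\qquad=\frac12\sum_{n\ge1}ns_n^2-\frac12s_0s_1
   -\frac14\sum_{n\ge1}(2n+1)s_ns_{n+1}\\
 &\qquad=\frac18s_1^2-\frac12s_0s_1
   +\frac18\sum_{n\ge1}(2n+1)(s_{n+1}-s_n)^2.
\end{align*}
Inserting the values of $s_0$ and $s_1$, we find
\[
 \cR_1[v]=E(1)^2+\frac18\sum_{n\ge1}(2n+1)(s_{n+1}-s_n)^2.\qedhere
\]
\end{proof}

We now compare $v$ with the profile. Throughout the paper the variables
$p\in(0,\frac12)$, $l\in(0,\infty)$, and $m\in(0,1)$ are tied together
by
\begin{equation}\label{eq:plm}
 l=\frac p{\sqrt{1-2p}},\qquad m=1-(1+p)\sqrt{1-2p}.
\end{equation}
These are increasing bijections, with $\mathrm dm=3l\dd p$ and
$\sqrt{1+l^2}=(1-p)/\sqrt{1-2p}$.

\begin{lemma}[Tangent bound]\label{lem:tangent}
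Let $v\in\mathbb V$ be nonnegative on $(0,\infty)$, and suppose that
$E(L)=mQ$. Then
\[
 \cR_L[v]\ge\frac23l^2S(L)+lp^2\,\frac QL-\frac13p^2
 +m^2\Big(\frac QL-\frac1{3l}\Big)^2 .
\]
\end{lemma}

\begin{proof}
The statement is invariant under dilation of $v$, so we may assume
$L=l$. We mark the quantities belonging to $\bar v$ by a bar. The
classical integrals
\begin{align*}
 \frac2\pi\int_0^1\frac{\sqrt{1-s^2}}{s^2+l^2}\dd s
 &=\frac{\sqrt{1+l^2}}l-1,\\
 \frac2\pi\,\mathrm{p.v.}\!\int_0^1\frac{\sqrt{1-s^2}}{s^2-x^2}\dd s
 &=\frac{\sqrt{(x^2-1)_+}}x-1
\end{align*}
give $\bar h=\frac12$ and
\[
 \bar S(l)=\tfrac12+l^2-l\sqrt{1+l^2}=\tfrac12-p,\qquad
 \bar u(x)=\tfrac12x-\tfrac13x^3+\tfrac13(x^2-1)_+^{3/2}\quad(x>0).
\]
Also $\bar Q=\frac13$, and $\bar E(l)=m\bar Q$ because
$\mathrm d\bar E=-l\dd\bar S=l\dd p$.

Put $\chi(x)=l^2/(x^2(x^2+l^2))$ and $S=S(l)$. The symmetric bilinear
form of $\cR_l$ satisfies
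\[
 2\cR_l[\bar v,v]=\frac2\pi\int_0^\infty\chi\bar uv\dd x
 +\frac2\pi\int_0^\infty\chi\bar vu\dd x-\frac h2+\bar S(l)S.
\]
Dropping the last term of $\bar u$ shows that the first term on the
right is at least $\frac12(h-S)-\frac13l^2S$. By the symmetry of the
kernel in \eqref{eq:u}, the second term is
$\frac2\pi\int_0^\infty vZ\dd x$, where
\[
 Z(x)=\frac1\pi\int_0^1\chi(s)\bar v(s)\log\Big|\frac{x+s}{x-s}\Big|\dd s.
\]
Since $s\chi(s)\bar v(s)\to1$ as $s\to0$, we have $Z(0+)=\pi/2$.
Partial fractions and the two integrals above give
\[
 Z'(x)=\frac{l^2}{x^2+l^2}
 \Big(\frac{\sqrt{(x^2-1)_+}}x-\frac{\sqrt{1+l^2}}l\Big).
\]
Thus $Z\ge\frac\pi2-\sqrt{1+l^2}\arctan(x/l)$, and the second term is
at least $Q-\sqrt{1+l^2}\,(Q-M(l))$. Now use $M(l)=mQ+lS$ and
$(1-m)\sqrt{1+l^2}=1-p^2$ to obtain
\[
 2\cR_l[\bar v,v]\ge\tfrac23l^2S+p^2Q.
\]
Both estimates are equalities when $v$ is supported in $[-1,1]$. Taking
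$v=\bar v$ therefore gives $\cR_l[\bar v]=\frac13p^2$. Finally,
\[
 \cR_l[v]=2\cR_l[\bar v,v]-\cR_l[\bar v]+\cR_l[v-\bar v],
\]
and $\cR_l[v-\bar v]\ge m^2(Q-\frac13)^2/l^2$ by
Lemma~\ref{lem:square}.
\end{proof}

\section{The monotone functional and the origin strain}\label{sec:functional}

We first rewrite Lemma~\ref{lem:evolution} in the variable $m$. We then
construct the adjoint weight, prove the monotonicity, and deduce
Theorem~\ref{thm:strain}.

\subsection{The mass-fraction variable}

For a bounded function $f$ on $(0,1)$, write
\[
 \langle f\rangle=\int_0^1f\dd m,\qquad
 B_f(m)=m\langle f\rangle-\int_0^mf.
\]
Along the solution $E_L=-LS_L>0$, and $E$ increases from $0$ to $Q$.
We may thus define smooth functions $L(m,t)$ and $A(m,t)$, for
$0<m<1$, by
\[
 E(L)=mQ,\qquad A=h-S(L)=\frac{Y(L)+mQ}L.
\]
Differentiation gives $A_m=Q/L$. Hence $A$ is increasing and concave in
$m$, with limits $0$ and $h$ at the endpoints. In particular,
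\begin{equation}\label{eq:concave}
 mh\le A\le h,\qquad mA_m\le h,\qquad 0\le B_A\le mh.
\end{equation}
For the profile $\bar v$ we have $L=l$ and $A=p$.

\begin{lemma}[Evolution in the mass fraction]\label{lem:A}
With $\cR=\cR_{L(m,t)}[v(t)]$,
\[
 \frac{Q'}Q=(a+1)\big(h-\langle A\rangle\big),\qquad
 A_t=hA-\frac12A^2-(a+1)A_mB_A-a\cR.
\]
\end{lemma}

\begin{proof}
Since $-L\dd S=\mathrm dE=Q\dd m$, an integration by parts gives
\[
 \int_0^LS^2\dd s=LS(L)^2+2Q\int_0^m(h-A).
\]
Letting $m\to1$ yields the first formula. The $L$-derivative of
$(Y(L)+mQ)/L$ is $(E-mQ)/L^2$, which vanishes at $L(m,t)$. Therefore
$A_t=(Y_t+mQ')/L$. Inserting \eqref{eq:Y1} and the last display gives
\[
 A_t=\tfrac12\big(h^2-S(L)^2\big)-(a+1)\frac QLB_A-a\cR,
\]
which is the second formula.
\end{proof}

We have $0\le\cR\le\frac2\pi\int_0^\infty uvx^{-2}\dd x$. With
\eqref{eq:concave}, this shows that $A_t$ is bounded, uniformly in $m$,
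on compact subintervals of $[0,T)$.

\subsection{The adjoint weight}

The weight is obtained from the equation
\begin{equation}\label{eq:mu}
 p(1-p)\mu_{pp}+\frac{3-10p+11p^2}{1-2p}\,\mu_p=5\mu,
 \qquad 0\le p<\tfrac12.
\end{equation}
The origin is a regular singular point with exponents $0$ and $-2$. Let
$\mu$ be a solution that is analytic there, with $\mu(0)>0$, and put
$\nu=\mu_p/3$. Only the following qualitative properties are needed.

\begin{lemma}[Bounds on the weight]\label{lem:weight}
The functions $\mu$ and $\nu$ are positive and bounded, and
$\nu_p\le\frac52\nu$. The function $(1-p)^4\nu/(1-2p)$ is increasing
and bounded.
\end{lemma}

\begin{proof}
We have $\mu_p(0)=\frac53\mu(0)>0$. At a first zero of $\mu_p$,
equation \eqref{eq:mu} would give $\mu_{pp}>0$, which is impossible.
Thus $\mu$ and $\nu$ are positive. Differentiating \eqref{eq:mu} gives
\[
 p(1-p)\nu_{pp}+\Big(\frac{13}4-\frac{15p}2+\frac3{4(1-2p)}\Big)\nu_p
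 =\Big(\frac{21}2-\frac3{2(1-2p)^2}\Big)\nu,
\]
so $\nu_p(0)=\frac94\nu(0)$. At a first zero of $\frac52\nu-\nu_p$ we
would have
\[
 p(1-p)\frac{\nu_{pp}}\nu
 =\frac{19}8+\frac{75p}4-\frac{15}{8(1-2p)}-\frac3{2(1-2p)^2}
 \le-1+9p-\frac{51}2p^2<0,
\]
where we kept three terms of each power series. Then
$\frac52\nu-\nu_p$ would have a positive derivative at its first zero,
a contradiction. So $\nu_p<\frac52\nu$, and $\nu$ and $\mu$ are
bounded.

Next put
\[
 n=\frac{(1-p)^4\mu_p}{1-2p},\qquad \varphi=\frac{5(1-p)^3\mu}{3-5p}.
\]
Equation \eqref{eq:mu} becomes $p(1-2p)n_p=(3-5p)(\varphi-n)$. At any
point where $n=\varphi$, including $p=0$, a direct computation gives
\[
 \frac{\varphi_p}\varphi=\frac1{(1-p)(3-5p)}>0.
\]
It follows that $n_p(0)=\frac34\varphi_p(0)>0$, so $\varphi>n$ for
small $p>0$. At a first positive zero of $\varphi-n$, its derivative
would be $\varphi_p>0$, which is again impossible. Hence $n$ is
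increasing and lies below the bounded function $\varphi$.
\end{proof}

From now on we regard $p,l,\mu,\nu$ as functions of $m$ and normalize
$\mu$ by $\langle\mu\rangle=3$. Consider the operator
\[
 \cL f=-\frac32lp(1-p)f_m+\Big(\frac12-p+l^2\Big)f-\frac5{6l}B_f,
\]
acting on \emph{admissible} functions, meaning $f\in C^1(0,1)$ with
$f_m$ integrable and $mf_m$ bounded. Both $p$ and $A$ are admissible.
The function $\frac35p^2\sqrt{1-2p}$ vanishes at $m=0,1$ and has
$m$-derivative $\frac25-p$. Consequently
\begin{equation}\label{eq:Bp}
 \langle p\rangle=\tfrac25,\qquad B_p=\tfrac35lp(1-2p),\qquad
 p_m=\frac1{3l}.
\end{equation}

\begin{lemma}[Adjoint identities]\label{lem:adjoint}
For admissible $f$ we have
$\langle\nu\cL f\rangle=\frac52\langle f\rangle$. Moreover,
$\langle\nu(l^2-p)\rangle=2$.
\end{lemma}

\begin{proof}
Since $l_p/l=(1-p)/(p(1-2p))$, equation \eqref{eq:mu} is equivalent to
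\[
 \big(p(1-p)l\mu_p\big)_p+(1-2p+2l^2)\,l\mu_p=5l\mu.
\]
We have $\nu\dd m=l\mu_p\dd p$ and
$\frac32lp(1-p)f_m=\frac12p(1-p)f_p$. After an integration by parts,
the first two terms of $\cL f$ therefore contribute
\[
 \frac52\int_0^{1/2}l\mu f\dd p=\frac56\langle\mu f\rangle.
\]
The boundary terms vanish because $\nu=O(1-2p)$. The last term of
$\cL f$ contributes
\[
 -\frac56\int B_f\dd\mu
 =\frac56\langle\mu\rangle\langle f\rangle-\frac56\langle\mu f\rangle.
\]
This proves the first identity. By \eqref{eq:Bp} and $l^2(1-2p)=p^2$ we
have $\cL p=\frac12(l^2-p)$. The choice $f=p$ now gives the second
identity.
\end{proof}

\begin{lemma}[The quadratic remainder]\label{lem:remainder}
For admissible $f$ we have
$\langle\nu f_mB_f\rangle\ge-\frac35\langle\nu m^2f_m^2\rangle$.
\end{lemma}

\begin{proof}
Let $G(m_1,m_2)=\min(m_1,m_2)-m_1m_2$ be the Dirichlet Green function
of $(0,1)$. It is a positive semidefinite kernel, and
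$B_f=\int_0^1G(\cdot,m)f_m\dd m$. Write $\nu_i,p_i$ for the values at
$m_i$. Symmetrization gives
\[
 \langle\nu f_mB_f\rangle
 =\iint\frac{\nu_1+\nu_2}2\,G\,f_m(m_1)f_m(m_2)\dd m_1\dd m_2.
\]
Split
$\frac12(\nu_1+\nu_2)=\sqrt{\nu_1\nu_2}+\frac12(\sqrt{\nu_1}-\sqrt{\nu_2})^2$.
The first part gives a nonnegative integral. The second gives
$\iint k\,\phi(m_1)\phi(m_2)$, where $\phi=\sqrt\nu\,mf_m$ and $k$ is
the symmetric nonnegative kernel
\[
 k=\Big(\cosh\Big(\frac12\log\frac{\nu_2}{\nu_1}\Big)-1\Big)
 \frac{1-m_2}{m_2}\qquad(m_1<m_2).
\]
By Cauchy--Schwarz it suffices to show that $k\le\frac35$.

Suppose first that $\nu_2\ge\nu_1$. Lemma~\ref{lem:weight} gives
$\log(\nu_2/\nu_1)\le\frac52p_2$. For $p_2<\frac12$ we have
$\cosh(\frac54p_2)-1\le\frac9{10}p_2^2$. Also $m_2\ge\frac32p_2^2$,
since $l\ge p$. Hence $k\le\frac35$.

Suppose next that $\nu_2<\nu_1$, and put $r=\sqrt{1-2p_2}$.
Lemma~\ref{lem:weight} and $1-2p_1\le(1-p_1)^2$ give
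\[
 \frac{\nu_1}{\nu_2}\le\frac{(1-2p_1)(1-p_2)^4}{(1-2p_2)(1-p_1)^4}
 \le\frac{(1-p_2)^2}{1-2p_2}=\Big(\frac{1+r^2}{2r}\Big)^2.
\]
The first factor of $k$ is thus at most
$\frac12(\sqrt{\nu_1/\nu_2}-1)\le(1-r)^2/(4r)$. Since
$m_2=\frac12(1-r)^2(2+r)$ and $1-m_2=\frac12r(3-r^2)$, we obtain
$k\le(3-r^2)/(8+4r)\le\frac38$.
\end{proof}

\subsection{Monotonicity}

Define the weighted strain and its value on the profile by
\[
 I(t)=\langle\nu A(\cdot,t)\rangle,\qquad \gamma=\langle\nu p\rangle>0.
\]
By \eqref{eq:concave}, $I\ge\langle\nu m\rangle h$.

\begin{proposition}[The monotone functional]\label{prop:monotone}
If $a\ge3/2$, then
\[
 \frac{\mathrm d}{\mathrm dt}\log\big(QI^\gamma\big)
 \le(a-1)h-\frac12\Big(a-\frac32\Big)h.
\]
\end{proposition}

\begin{proof}
The quantities $A_mB_A$ and $\cR$ are nonnegative, and
$\langle A\rangle\ge h/2$. By Lemma~\ref{lem:A}, it is therefore enough
to prove at each fixed time that
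\begin{equation}\label{eq:goal}
 2h-\frac52\langle A\rangle+\frac\gamma I\langle\nu X\rangle\le0,
 \qquad X=hA-\frac12A^2-\frac52A_mB_A-\frac32\cR.
\end{equation}
The left side is homogeneous of degree one in $v$. After multiplying
$v$ by a positive constant, we may assume that $I=\gamma$. Write
\[
 A=p+f,\qquad h=\tfrac12+b,\qquad\text{so that}\quad\langle\nu f\rangle=0.
\]
Since $S(L)=h-A$ and $Q/L=A_m$, Lemma~\ref{lem:tangent} becomes
\[
 \cR\ge\tfrac13p^2+\tfrac23l^2(b-f)+lp^2f_m+m^2f_m^2.
\]
We insert this in $X$ and use \eqref{eq:Bp}. The terms that contain
neither $f$ nor $b$ add up to
\[
 \tfrac12p-\tfrac12p^2-\tfrac12p(1-2p)-\tfrac12p^2=0,
\]
and the remaining terms give
\[
 X\le\cL f-b(l^2-p)+bf-\tfrac12f^2-\tfrac52f_mB_f-\tfrac32m^2f_m^2.
\]
Multiply by $\nu$ and integrate. Lemmas~\ref{lem:adjoint}
and~\ref{lem:remainder} yield
\[
 \langle\nu X\rangle\le\tfrac52\langle f\rangle-2b
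 -\tfrac12\langle\nu f^2\rangle.
\]
Because $2h-\frac52\langle A\rangle=2b-\frac52\langle f\rangle$, this
proves \eqref{eq:goal}.
\end{proof}

The slope at the origin obeys
\begin{equation}\label{eq:slope}
 \frac{\mathrm d}{\mathrm dt}v_x(0,t)=(1-a)h\,v_x(0,t).
\end{equation}
So Proposition~\ref{prop:monotone} shows that $v_x(0,t)QI^\gamma$ is
nonincreasing. On the exact solution at $a=3/2$ this product is
constant. To control $h$, we replace the slope by a quantity that sees
all scales,
\[
 K(t)=\sup_{L>0}\frac{Y(L,t)}{L^2}.
\]

\begin{lemma}[The maximal slope]\label{lem:K}
We have $h^2\le4KQ$. For $a>0$, the function $K$ is locally Lipschitz,
and
\[
 K'\le\Big(1-a+\frac{(a-2)_+}6\Big)hK\qquad\text{almost everywhere}.
\]
\end{lemma}

\begin{proof}
The first claim follows from $hL=M+Y\le Q+KL^2$ by optimizing in $L$.
For the second, write
\[
 \frac{Y(L,t)}{L^2}=\frac2\pi\int_0^\infty\frac{v(Ls,t)}{Ls}
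 \Big(1-s\arctan\frac1s\Big)\dd s.
\]
The last factor is positive and integrable. Hence $Y/L^2$ and its time
derivative extend continuously to $(L,t)\in[0,\infty]\times[0,T)$. The
value at $L=\infty$ is zero, and the value at $L=0$ is a fixed multiple
of $v_x(0,t)$. It follows that $K$ is locally Lipschitz and that, for
almost every $t$, $K'=\partial_t(Y/L^2)$ at any maximizing $L$. If this
$L$ is zero, the claim follows from \eqref{eq:slope}.

At a maximizer $L>0$ we have $Y=KL^2$, $Y_L=2KL$, and
$E=LY_L-Y=KL^2$. Using $Y(s)\le Ks^2$, we get
\[
 \int_0^LY_s^2\dd s\ge\int_0^L(4KsY_s-4K^2s^2)\dd s
 =4K\Big(LY-\int_0^LY\dd s\Big)-\frac43K^2L^3\ge\frac43K^2L^3.
\]
Formula \eqref{eq:Y2} and Lemma~\ref{lem:square} now give
\[
 Y_t\le(1-a)hKL^2+\frac{a-2}3K^2L^3.
\]
Since $2KL=h-S(L)\le h$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strain}]
For $a\ge3/2$ we have $(a-2)_+\le a-\frac32$. Adding the estimates of
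Proposition~\ref{prop:monotone} and Lemma~\ref{lem:K} gives
\[
 \frac{\mathrm d}{\mathrm dt}\log\big(KQI^\gamma\big)
 \le-\frac13\Big(a-\frac32\Big)h.
\]
On the other hand,
$KQI^\gamma\ge\frac14\langle\nu m\rangle^\gamma h^{2+\gamma}$. The
theorem follows with $c_0=1/(6+3\gamma)$.
\end{proof}

\section{Signed-data global regularity}\label{sec:global}

It remains to show that a singularity cannot form away from the origin.
Convexity along particle paths reduces this to the study of a single
zero of the vorticity. At that zero we estimate a one-sided moment.

\subsection{The flow and a collapsing label}

We recall the following identities from \cite[Section~5]{HQS}. They
hold for all $a>0$ and all odd $C_c^\infty$ data. Let $\eta(t,\alpha)$
be the flow of $au$, let $\rho=\eta_\alpha^{-1/(2a)}$, and let
$\hat u(k)=\int ue^{-\iu kx}\dd x$. Define
\begin{equation}\label{eq:F}
 F(x)=\int_0^\infty\xi\,|\Gamma(\xi,x)|^2\dd\xi,\qquad
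 \Gamma(\xi,x)=\frac1\pi\int_\xi^\infty\hat u(k)e^{\iu kx}\dd k.
\end{equation}
Then $(\partial_t+au\partial_x)u_x=\frac12(u_x^2-\omega^2)-aF$, and
\begin{equation}\label{eq:rho}
 \omega(\eta,t)=\frac{\omega_0}{\rho^2},\qquad
 \rho_t=-\frac12u_x(\eta,t)\rho,\qquad
 \rho_{tt}=\frac{\omega_0^2}{4\rho^3}+\frac a2F(\eta)\rho\ge0.
\end{equation}
The next lemma isolates an argument from the proof of
\cite[Lemma~5.5]{HQS}.

\begin{lemma}[A collapsing label]\label{lem:label}
If $T<\infty$, there is a label $z\ge0$ with $\omega_0(z)=0$ and
\[
 u_x(\eta(t,z),t)\ge\frac2{T-t}\qquad(0\le t<T).
\]
\end{lemma}

\begin{proof}
Since $\omega$ is unbounded, there are times $t_n\to T$ and nonnegative
labels $\alpha_n\to z$ with $\rho(t_n,\alpha_n)\to0$. Convexity in time
gives $\rho_t\ge-C$, where $C=\frac12\|u_x(\cdot,0)\|_\infty$. Thus
$\rho(t,\alpha_n)\le\rho(t_n,\alpha_n)+C(t_n-t)$ for $t\le t_n$, and in
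the limit $\rho(t,z)\le C(T-t)$. A positive convex function that tends
to zero at $T$ satisfies $\rho_t\le-\rho/(T-t)$. This is the stated
bound. Finally, at the label $z$,
\[
 \frac{\mathrm d}{\mathrm dt}\Big(\rho_t^2+\frac{\omega_0(z)^2}{4\rho^2}\Big)
 =aF\rho\rho_t\le0.
\]
As $\rho\to0$, this forces $\omega_0(z)=0$.
\end{proof}

\subsection{Interior zeros}

Let $z>0$ be a zero of $\omega_0$, and put
\[
 y(t)=\eta(t,z),\qquad g(t)=u_x(y(t),t).
\]
We have $y\ge z$, because $u\ge0$ on $(0,\infty)$. Since $v\ge0$ near
$y$ and $v(y)=0$, this zero is at least double. We may therefore use a
moment of any order below three. Fix $\lambda\in(8/3,3)$ as in
Lemma~\ref{lem:kernels}, put $c=4-\lambda$, and define
\[
 v^+(x)=v(y+x)\quad(x>0),\qquad
 P(t)=\int_0^\infty v^+(x)x^{-\lambda}\dd x.
\]

\begin{proposition}[The one-sided moment]\label{prop:moment}
For $a\ge1$,
\[
 P'\le\Big((a+1-a\lambda)g+\frac c2\sqrt{F(y)}+\frac{C_aQ}z\Big)P,
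\]
where $C_a$ depends only on $a$.
\end{proposition}

\begin{proof}
Let $U(x)=u(y+x)-u(y)-gx$. Integration by parts, with boundary term
$O(x^{3-\lambda})$, gives
\begin{equation}\label{eq:P}
 \begin{aligned}
 P'&=(a+1-a\lambda)gP+\int_0^\infty v^+x^{-\lambda}W\dd x,\\
 W&=\Big(2U_x-\lambda\frac Ux\Big)+(a-1)\Big(U_x-\lambda\frac Ux\Big).
 \end{aligned}
\end{equation}
We compare $W$ with
\begin{equation}\label{eq:D}
 D(x)=\Im\Big(\Omega(y+\iu x)-\frac1x\int_0^x\Omega(y+\iu s)\dd s\Big)
 =\frac1\pi\int_\R\frac{v(y+s)}{|s|}\,j\Big(\frac x{|s|}\Big)\dd s,
\end{equation}
where
\[
 j(r)=\frac r{1+r^2}-\frac{\log(1+r^2)}{2r},\qquad |j|\le\frac12.
\]
The force controls $D$. Indeed, $\Omega$ is the derivative of
$\frac1\pi\int_0^\infty\hat u(k)e^{\iu kw}\dd k$, so the average in
\eqref{eq:D} equals $\iu\int_0^\infty\Gamma(\xi,y)e^{-\xi x}\dd\xi$.
The bracket in \eqref{eq:D} is $x\partial_x$ of this average. By
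Cauchy--Schwarz and \eqref{eq:F},
\begin{equation}\label{eq:Dbound}
 |D(x)|\le x\int_0^\infty\xi|\Gamma(\xi,y)|e^{-\xi x}\dd\xi
 \le\frac12\sqrt{F(y)}.
\end{equation}

The functions $U,W,D$ depend linearly on $v$. Split $v$ into its
restrictions to $(-\infty,0)$, $(0,y)$, and $(y,\infty)$, and mark the
three contributions by the superscripts $0$, $-$, and $+$. The first
piece has mass $Q$ and lies at distance at least $z$ from $y$. Hence
$|W^0|+c|D^0|\le C_aQ/z$.

For the second piece, write $r=x/s$. Then
\[
 U^-_x=\frac1\pi\int_0^y\frac{v(y-s)}s\,\frac r{1+r}\dd s,\qquad
 \frac{U^-}x=\frac1\pi\int_0^y\frac{v(y-s)}s
 \Big(1-\frac{\log(1+r)}r\Big)\dd s.
\]
The function $U_x^-$ is nonnegative and concave and vanishes at zero.
Thus $U^-/x\ge\frac12U_x^-$, and $U_x^--\lambda U^-/x\le0$. Together
with \eqref{eq:kernel}, this gives $W^-\le cD^-$ pointwise.

For the third piece we use the Mellin transform
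$\tilde\phi(\sigma)=\int_0^\infty\phi(x)x^{-\sigma}\dd x$ on the line
$\sigma=\frac{\lambda+1}2+\iu\xi$, which lies in the strip
$1<\Re\sigma<2$. We have
\[
 U_x^+=\frac1\pi\,\mathrm{p.v.}\!\int_0^\infty v^+(s)\frac x{s(s-x)}\dd s.
\]
The standard beta integrals show that the transforms of $U_x^+$,
$U^+/x$, and $D^+$ are $\widetilde{v^+}(\sigma)$ multiplied
respectively by
\[
 -\cot\pi\sigma,\qquad-\frac{\cot\pi\sigma}\sigma,\qquad
 \frac{1-1/\sigma}{2\sin(\pi\sigma/2)}.
\]
These three functions, and $v^+$, are bounded and $O(x)$ at the origin.
They therefore belong to $L^2(x^{-\lambda}\dd x)$, and Plancherel's
formula
\[
 \int_0^\infty v^+\phi\,x^{-\lambda}\dd x
 =\frac1{2\pi}\int_\R\overline{\widetilde{v^+}(\sigma)}\,
 \tilde\phi(\sigma)\dd\xi
\]
applies to them. By \eqref{eq:symbol1} and \eqref{eq:symbol2},
\[
 \int_0^\infty v^+x^{-\lambda}W^+\dd x
 \le c\int_0^\infty v^+x^{-\lambda}D^+\dd x.
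\]
Adding the three contributions, we obtain
\[
 \int_0^\infty v^+x^{-\lambda}W\dd x
 \le c\int_0^\infty v^+x^{-\lambda}D\dd x+\frac{C_aQ}zP.
\]
The proposition now follows from \eqref{eq:P} and \eqref{eq:Dbound}.
\end{proof}

We shall also use the mass estimate of \cite{HQS},
\begin{equation}\label{eq:mass}
 Q'=\frac{a+1}\pi\int_0^\infty\!\!\int_0^\infty\frac{v(x)v(s)}{x+s}\dd x\dd s
 \le\frac{a+1}4hQ,
\end{equation}
which follows from Lemma~\ref{lem:evolution} and $4/(x+s)\le1/x+1/s$.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that $T$ and $\int_0^Th\dd t$ are both finite. Then $Q$ is
bounded by \eqref{eq:mass}. The label $z$ of Lemma~\ref{lem:label}
cannot be the origin, because $2/(T-t)$ is not integrable. Thus $z>0$
is a zero of $\omega_0$, and $g\ge2/(T-t)$.

Since $\omega(y)=0$, we have $g'=\frac12g^2-aF(y)$. As $a\ge1$, this
gives
\[
 2\sqrt{F(y)}\le g+\frac{aF(y)}g=\frac32g-\frac{g'}g.
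\]
Also $a+1-a\lambda\le2-\lambda$. Proposition~\ref{prop:moment}
therefore yields
\[
 \big(Pg^{c/4}\big)'\le
 \Big(\Big(2-\lambda+\frac{3c}8\Big)g+\frac{C_aQ}z\Big)Pg^{c/4}.
\]
The coefficient of $g$ is negative, since $\lambda>8/3$ and $c<4/3$. So
$Pg^{c/4}$ is bounded on $[0,T)$. As $g\ge2/T$, the moment $P$ is
bounded as well.

Finally, $g=\frac1\pi\int_\R v(s)/(s-y)\dd s$, and the interval $(0,y)$
makes a nonpositive contribution to this integral. Using
$1/x\le x^{-\lambda}+1$, we find
\[
 \pi g\le\int_0^\infty\frac{v^+(x)}x\dd x+\frac Qz\le P+Q+\frac Qz.
\]
Thus $g$ is bounded, which contradicts $g\ge2/(T-t)$.
\end{proof}

\subsection{The two parameter regimes}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
By Theorem~\ref{thm:criterion}, it suffices to show that $h$ is bounded
on $[0,T)$. For $a\ge3/2$ this is Theorem~\ref{thm:strain}.

Now let $a\ge1$ and $\omega_{0x}(0)=0$. Here the bound is that of
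\cite[Section~5.4]{HQS}. We rederive it to make clear that no condition
on the zeros enters. By \eqref{eq:slope} and oddness, $v=O(x^3)$
locally uniformly in time, so $Q_3=\int_0^\infty vx^{-3}\dd x$ is
finite. As $L\to0$,
\[
 \frac{Y_L}{L^2}\to\frac2\pi Q_3,\qquad\frac Y{L^3}\to\frac2{3\pi}Q_3,
\]
and both quotients are bounded on compact time intervals. Drop the two
nonpositive terms $-\frac{a+1}2\int_0^LY_s^2\dd s$ and $-aL\cR_L$ in
\eqref{eq:Y2}, divide by $L^3$, integrate in time, and let $L\to0$.
This gives $Q_3'\le(1-2a)hQ_3$. Together with \eqref{eq:mass},
\[
 (Q_3Q^2)'\le\tfrac32(1-a)h\,Q_3Q^2\le0.
\]
H\"older's inequality gives $\frac\pi2h\le(Q_3Q^2)^{1/3}$, so $h$ is
bounded.
\end{proof}

\appendix
\section{Kernel and symbol bounds}\label{app}

This appendix proves the three inequalities used in
Proposition~\ref{prop:moment}. The function $j$ is the one in
\eqref{eq:D}.

\begin{lemma}\label{lem:kernels}
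There is $\lambda\in(8/3,3)$ such that, with $c=4-\lambda$,
\begin{equation}\label{eq:kernel}
 \kappa_\lambda(r):=\frac{2r}{1+r}
 -\lambda\Big(1-\frac{\log(1+r)}r\Big)\le c\,j(r)\qquad(r>0),
\end{equation}
and such that, whenever $\Re\sigma=(\lambda+1)/2$,
\begin{align}
 \Re\Big[-\Big(1-\frac\lambda\sigma\Big)\cot\pi\sigma\Big]&\le0,
 \label{eq:symbol1}\\
 \Re\Big[-\Big(2-\frac\lambda\sigma\Big)\cot\pi\sigma\Big]
 &\le c\Re\frac{1-1/\sigma}{2\sin(\pi\sigma/2)}.\label{eq:symbol2}
\end{align}
\end{lemma}

\begin{proof}
We begin with \eqref{eq:kernel} at the endpoint $\lambda=3$. The
function $d(r)=r\,(j(r)-\kappa_3(r))$ vanishes at zero, and
\[
 d'(r)=\frac{r(1-r^2)}{(1+r^2)^2}-\frac{r(1-r)}{(1+r)^2}
 =\frac{r^2(1-r)(3+r+r^2-r^3)}{(1+r)^2(1+r^2)^2}.
\]
The cubic factor has exactly one positive root $r_*$. It decreases from
$1$ to a negative value on $[2,2.2]$, so $2<r_*<2.2$. Hence $d$
increases on $(0,1)$, decreases on $(1,r_*)$, and increases afterwards.
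We have
\[
 d(2)=\tfrac{62}{15}-\tfrac12\log5-3\log3>0.03,\qquad
 |d'|\le\frac{2.2^2\cdot1.2}{9\cdot25}<0.03\quad\text{on }[2,r_*].
\]
So $d(r_*)>0$, and $d$ is positive on $(0,\infty)$. Since $d\sim r^3$
at zero and $d\sim r$ at infinity, $d(r)\ge c_1\min(r,r^3)$ for some
$c_1>0$. For general $\lambda$, comparing derivatives gives
\[
 r\big(c\,j(r)-\kappa_\lambda(r)\big)
 =c\,d(r)-2(3-\lambda)\int_0^r\frac{s^2}{(1+s)^2}\dd s.
\]
The integral is at most $\min(r,r^3)$. Thus \eqref{eq:kernel} holds for
all $\lambda<3$ sufficiently close to $3$.

The symbol bounds hold for every $\lambda\in[5/2,3)$. Put
$\delta=(3-\lambda)/2$, so that $c=1+2\delta$ and
$\sigma=\sigma_0+\iu\xi$ with $\sigma_0=2-\delta$. Then
\begin{align*}
 -\cot\pi\sigma&=\frac{\sin2\pi\delta+\iu\sinh2\pi\xi}
 {\cosh2\pi\xi-\cos2\pi\delta},\\
 \frac1{2\sin(\pi\sigma/2)}
 &=\frac{\sin\frac{\pi\delta}2\cosh\frac{\pi\xi}2
 +\iu\cos\frac{\pi\delta}2\sinh\frac{\pi\xi}2}{\cosh\pi\xi-\cos\pi\delta}.
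\end{align*}
The left side of \eqref{eq:symbol1} has the sign of
\[
 \big(\xi^2-\sigma_0(\lambda-\sigma_0)\big)\sin2\pi\delta
 -\lambda\xi\sinh2\pi\xi,
\]
which is nonpositive because $\lambda>\sigma_0$ and
$\xi\sinh2\pi\xi\ge\xi^2$.

Multiply \eqref{eq:symbol2} by $|\sigma|^2(\cosh\pi\xi-\cos\pi\delta)$.
Since $0<\cos\pi\delta\le\cosh\pi\xi$, the left side becomes
\begin{align*}
 &\frac{(\sigma_0+2\xi^2)\sin\pi\delta\cos\pi\delta
 -\lambda\xi\sinh\pi\xi\cosh\pi\xi}{\cosh\pi\xi+\cos\pi\delta}\\
 &\qquad\le(\sigma_0+2\xi^2)\sin\frac{\pi\delta}2
 -\lambda\xi\sinh\frac{\pi\xi}2.
\end{align*}
Since $c\ge1$ and $c(\sigma_0-1)=(1+2\delta)(1-\delta)\ge1$, the right
side becomes
\begin{align*}
 &c\big(\sigma_0(\sigma_0-1)+\xi^2\big)\sin\frac{\pi\delta}2\cosh\frac{\pi\xi}2
 -c\,\xi\cos\frac{\pi\delta}2\sinh\frac{\pi\xi}2\\
 &\qquad\ge(\sigma_0+\xi^2)\sin\frac{\pi\delta}2-c\,\xi\sinh\frac{\pi\xi}2.
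\end{align*}
The difference is at least $(\lambda-c)\xi\sinh(\pi\xi/2)-\xi^2$. This
is nonnegative because $\lambda-c\ge1$.
\end{proof}

\end{document}
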